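\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{On the vacuum distribution of virtual wormholes\\ beyond perturbation theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A gas of $N$ spherical Euclidean wormholes in a region of size $L$ is considered, with images of all orders retained in the action. The model is solved for $N\to\infty$, uniformly in $L$. The free energy and all $n$-point distribution functions are expressed, with explicit error bounds, through the solution of one nonlinear Poisson equation. The ideal gas approximation is shown to hold only for $N\ll L^{2}$. Contrary to an earlier conjecture, the vacuum distribution does not become fractal at any density. For $N\gg L^{2}\gg\ln^{4}N$ the action grows as $L\sqrt N$ and the proper four-volume at least as $N^{2}$. The sum over the number of wormholes is shown to converge and to be dominated, for large $L$, by this strongly interacting regime.
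\end{abstract}

\section{Introduction}

Fluctuations of topology on small scales are often modeled by a gas of virtual wormholes \cite{H87}. The corrections which such a gas induces in particle physics depend on the distribution of wormholes over sizes and positions \cite{KS14}. In applications this distribution is usually postulated, as in the recent study of the Casimir effect \cite{M26}. It is therefore important to derive it from the gravitational action.

Kirillov and Savelova \cite{KS24} constructed a conformally flat metric for an arbitrary set of spherical wormholes and found its action as a series over images. They computed the one- and two-point distributions to first order in the pair interaction, starting from the ideal gas. They also argued that the images make a homogeneous gas unstable, so that fractal distributions should prevail in the vacuum. Their expansion cannot test this conjecture. The interaction has a long range, and in Planck units the expansion parameter for $N$ wormholes in a region of size $L$ is $N/L^{2}$. At any fixed density it grows without bound with $L$. We are not aware of a treatment of this ensemble beyond the first order.

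Several related problems are well understood. The method of images for wormholes goes back to Misner \cite{Mis}. The image series is a Poincar\'e series of a Schottky group, and its convergence is tied to the sign of the scalar curvature \cite{SY,Nay}. Continuum limits have been obtained for prescribed arrangements of black holes \cite{Kor}, handles \cite{AP} and point scatterers \cite{CCF}. A phenomenological mean field for wormholes was postulated in \cite{GKM}. For gases with pair forces there is a rigorous mean field theory \cite{MS,CHM,Ser}, from which we borrow the smoothing of the kernel \cite{Ons} and the use of relative entropy \cite{Csi}. That theory does not apply directly here, because the action contains many-body terms of every order and is infinite for many configurations of non-overlapping throats.

In this paper we solve the model of \cite{KS24} for large $N$ at every value of $N/L^{2}$, without truncating the image series. The main results are the free energy (\ref{FE}) and the $n$-point functions (\ref{chaos}). They imply that the gas is indeed inhomogeneous, but has a smooth density and is not fractal. We then find the action (\ref{SL}), the metric (\ref{metric}) and the sum over topologies (\ref{GC}).

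\section{Euclidean action and vacuum distribution functions}

We use Planck units. Let $\Omega$ be a nonempty open subset of the unit ball of $\mathbb R^{4}$. The wormhole $A=1,\dots,N$ is obtained by removing two balls of radius $a_A$ with centers $R_A^{\pm}\in L\Omega$ and gluing their boundaries with a rotation $\Lambda_A\in O(4)$. All $2N$ closed balls are disjoint. We put
\[
R_A^{\pm}=Lx_A^{\pm},\qquad a_A=Lr_A,\qquad q_A=r_A^{2},\qquad \xi_A=(q_A,x_A^{+},x_A^{-},\Lambda_A).
\]
The indices $i,j$ label the $2N$ balls $B_i$, which we call mouths. The partner of $i$ is $\bar\imath$, and $d_{ij}=|x_i-x_j|$. Scalar quantities attached to a wormhole are attached to both mouths, e.g., $q_i=q_{\bar\imath}$. Note that $d_{ij}<2$ and $r_i<1$. The gluing maps are
\[
T_i(x)=x_{\bar\imath}+q_i\Lambda_i\frac{x-x_i}{|x-x_i|^{2}},\qquad \Lambda_{\bar\imath}=\Lambda_i^{-1}.
\]

The images of the first order are the charges $q_i$ at the points $x_i$. An image with charge $w$ at a point $y$ produces, for each $i$ with $y\notin B_i$, an image of the next order with charge $wq_i/|y-x_i|^{2}$ at the point $T_i(y)\in B_{\bar\imath}$. The metric $ds^{2}=L^{2}h^{2}dx^{2}$ and its action are given by the sums over all images \cite{KS24}
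\begin{equation}\label{act}
h=1+\sum\frac{w}{|x-y|^{2}},\qquad S_E=\frac{3\pi}{2}L^{2}M,\qquad M=\sum w .
\end{equation}
These metrics have zero scalar curvature, i.e., they obey the trace of Einstein's equations. It is convenient to replace $L$ by the parameter
\begin{equation}\label{theta}
\theta=\left(\frac{3\pi L^{2}}{2N}\right)^{1/2},\qquad S_E=N\theta^{2}M .
\end{equation}

As in \cite{KS24}, the determinant of the field fluctuations is absorbed in the normalization and a configuration has the weight $e^{-S_E}$. The weight is zero if the balls overlap or $M=\infty$. We allow the family of measures
\begin{equation}\label{meas}
d\xi=q^{\nu-1}dq\,d^{4}x^{+}d^{4}x^{-}d\Lambda,\qquad \nu>0,\qquad \int d\Lambda=1 .
\end{equation}
In the original variables the measure is $L^{8+2\nu}d\xi$. The flat measure $da\,d^{4}R^{+}d^{4}R^{-}d\Lambda$ corresponds, up to a constant, to $\nu=1/2$. The partition function and the vacuum probability density are
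\begin{equation}\label{Z}
Z_N(\theta)=\int e^{-S_E}\prod_A d\xi_A,\qquad P_N=\frac{e^{-S_E}}{Z_N(\theta)} .
\end{equation}
The $n$-point distribution functions are
\begin{equation}\label{rho}
\rho_n(\xi_1,\dots,\xi_n)=\frac{N!}{(N-n)!}\int P_N\,d\xi_{n+1}\cdots d\xi_N .
\end{equation}
Those of \cite{KS24} differ only by contact terms, which are products of delta functions and lower functions (\ref{rho}).

In what follows $c,C,C_0,\dots$ denote positive constants that depend only on $\Omega$ and $\nu$, and $X\asymp Y$ means $cY\le X\le CY$. We assume that $N$ exceeds such a constant. In particular, all estimates are uniform in $\theta>0$. We also write
\[
\ell=\ln N,\qquad \varepsilon=\ell/\sqrt N,\qquad E_N=N\varepsilon\ell=\sqrt N\ln^{2}N .
\]

\section{Charges of the images}

Let $Q_i^{(n)}$ be the total charge of the images of order $n$ in $B_i$, and let $Q_i=\sum_nQ_i^{(n)}$. Then $Q_i^{(1)}=q_i$ and $M=\sum_iQ_i$. The distance from $x_i$ to an image in $B_j$ lies between $d_{ij}-r_j$ and $d_{ij}+r_j$. Hence, for any rotations,
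\begin{equation}\label{rec}
q_i\sum_{j\ne i}\frac{Q_j^{(n)}}{(d_{ij}+r_j)^{2}}\le Q_{\bar\imath}^{(n+1)}\le q_i\sum_{j\ne i}\frac{Q_j^{(n)}}{(d_{ij}-r_j)^{2}} .
\end{equation}
The right inequality gives a test of convergence. Suppose that positive numbers $u_j$ satisfy
\begin{equation}\label{super}
q_i\Big(\theta+\sum_{j\ne i}\frac{u_j}{(d_{ij}-r_j)^{2}}\Big)\le u_{\bar\imath}\qquad\text{for all }i .
\end{equation}
Induction on $k$ shows that $\theta\sum_{n\le k}Q_j^{(n)}\le u_j$. Therefore the series converges and
\begin{equation}\label{Sup}
S_E\le N\theta\sum_ju_j .
\end{equation}

When $M<\infty$, the rule for the images also gives the identity
\begin{equation}\label{ident}
Q_{\bar\imath}=q_i\Big(1+\sum_{y\notin B_i}\frac{w}{|y-x_i|^{2}}\Big).
\end{equation}
All distances here are less than $3$, so $Q_{\bar\imath}\ge q_i(M-Q_i)/9$. Adding the same inequality for the partner, and then summing over the wormholes, we get
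\begin{equation}\label{nine}
Q_i+Q_{\bar\imath}\ge \frac{q_iM}{9},\qquad \sum_Aa_A^{2}\le 9L^{2}.
\end{equation}
In the ideal gas $a_A\sim1$. Thus for $N\gg L^{2}$ its typical configurations have zero weight, and another starting point is needed.

\section{Self-consistent conformal factor}

We denote $G\mu(x)=\int\mu(y)|x-y|^{-2}d^{4}y$, so that $-\Delta G\mu=4\pi^{2}\mu$, and $(\mu,\phi)=\int\mu\phi\,d^{4}x$. For $\theta\ge0$ consider the equation for a positive continuous function $\psi$
\begin{equation}\label{MF}
\psi=\theta+G\mu,\qquad \mu=\frac{\nu p}{\psi},\qquad p=\frac{\psi^{-\nu}}{I}\,1_\Omega,\qquad I=\int_\Omega\psi^{-\nu}d^{4}x .
\end{equation}
In differential form it is a Lane--Emden equation with a negative index,
\[
-\Delta\psi=\frac{4\pi^{2}\nu}{I}\,\psi^{-1-\nu}\,1_\Omega,\qquad \psi(\infty)=\theta .
\]
It will turn out that $\psi/\theta$ is the limit of $h$ and $p$ is the probability density of the mouths. Since $(\mu,\psi)=\nu$, the total charge and the energy of $\mu$ are related by
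\begin{equation}\label{D}
m=\int\mu\,d^{4}x,\qquad D=(\mu,G\mu)=\nu-\theta m .
\end{equation}

Let us first show that a solution exists. Given a probability density $\varrho$ on $\Omega$, continuous up to the boundary, let $m$ be the positive root of $m\theta+m^{2}(\varrho,G\varrho)=\nu$, and put
\[
\psi=\theta+mG\varrho,\qquad \varrho'=\psi^{-1-\nu}\Big/\int_\Omega\psi^{-1-\nu}d^{4}x .
\]
On $\Omega$ we have $\psi\ge(\theta+m)/4$, while the mean of $\psi$ over $\Omega$ is at most $C(\theta+m)$. Jensen's inequality for the denominator gives $\varrho'\le C_0$, whatever $\varrho$ is. On the closed convex set of densities $\varrho\le C_0$ the functions $G\varrho$ are uniformly bounded and uniformly Lipschitz. The map $\varrho\mapsto\varrho'$ is therefore continuous and compact in the uniform norm, and by Schauder's theorem it has a fixed point. For this point $\mu=m\varrho$ is proportional to $\psi^{-1-\nu}$ and $(\mu,\psi)=\nu$, which is (\ref{MF}). Moreover, $G\varrho\asymp1$ and so $m(\theta+m)\asymp1$. Thus on $\Omega$
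\begin{equation}\label{bounds}
\psi\asymp1+\theta,\qquad \mu\asymp m\asymp(1+\theta)^{-1},\qquad p\asymp1 .
\end{equation}
By elliptic regularity $\psi$ and $p$ are smooth in $\Omega$.

Next, (\ref{MF}) is the stationarity condition for the functional
\[
\mathcal F(\theta,\mu)=(\mu,G\mu)+2\ln\int_\Omega(\theta+G\mu)^{-\nu}d^{4}x
\]
of bounded nonzero densities $\mu\ge0$ on $\Omega$. The first term is strictly convex. The second is convex, since an integral of log-convex functions is log-convex. Hence the solution $\mu_\theta$ is unique and minimizes $\mathcal F$. Uniqueness and the Lipschitz bound imply that it depends continuously on $\theta\in[0,\infty)$ in the uniform norm. The increment of the minimum between $\theta$ and $\theta'$ lies between the increments of $\mathcal F(\cdot,\mu_{\theta'})$ and $\mathcal F(\cdot,\mu_\theta)$. Consequently,
\begin{equation}\label{f}
f(\theta)=\min_\mu\mathcal F=D+2\ln I,\qquad f'(\theta)=-2m(\theta).
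\end{equation}

Finally, we define the one-wormhole probability density
\begin{equation}\label{omega}
\omega(\xi)=\frac{e^{-t(\xi)}}{z},\qquad t(\xi)=2Nq\,\psi(x^{+})\psi(x^{-}),\qquad z=\frac{\Gamma(\nu)I^{2}}{(2N)^{\nu}} .
\end{equation}
With respect to $\omega\,d\xi$ the variables $x^{+},x^{-},t$ are independent. The points $x^{\pm}$ have the density $p$, and $t$ has the gamma density $t^{\nu-1}e^{-t}/\Gamma(\nu)$.

\section{Lower bound for the Euclidean action}

We now bound the action of every configuration by a sum of one-wormhole terms. We may assume that $M<\infty$.

Call a wormhole small if $r\le\varepsilon$, and large otherwise. For small wormholes put $\chi=1$, $\hat q=q$, and for large ones put $\chi=1/4$, $\hat q=\varepsilon^{2}/4$. In both cases $\hat q\le\chi q$. Introduce the kernel
\[
K(x)=\frac{1}{(1+\varepsilon)(|x|^{2}+\varepsilon)},\qquad \kappa=K(0)\le\frac1\varepsilon .
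\]
It is a positive superposition of Gaussians and hence strictly positive definite. We use the same letter for the matrix $K_{ij}=K(x_i-x_j)$ and denote its off-diagonal part by $K_0=K-\kappa$. The inequalities $(d+\varepsilon)^{2}\le(1+\varepsilon)(d^{2}+\varepsilon)$ and $r_j<d_{ij}$ show that
\[
(d_{ij}+r_j)^{-2}\ge\chi_jK_{ij},\qquad i\ne j .
\]
Let $\Pi$ be the symmetric matrix whose only nonzero elements are $\Pi_{i\bar\imath}=\hat q_i$, and let $\mathbf e=(1,\dots,1)^{T}$. By (\ref{rec}) and induction, $\chi_iQ_i^{(n+1)}\ge[(\Pi K_0)^{n}\Pi\mathbf e]_i$. The matrix $\Pi K_0$ has nonnegative elements, the vector $\Pi\mathbf e$ is strictly positive, and $M$ is finite. So $(\Pi K_0)^{n}\to0$, the spectral radius of $\Pi K_0$ is less than one, and
\begin{equation}\label{res}
M\ge\mathbf e^{T}(1-\Pi K_0)^{-1}\Pi\,\mathbf e .
\end{equation}

The matrix $\Pi$ is indefinite, but the right hand side can still be written as a maximum. For $0\le s\le1$ define the symmetric matrix $W_s=(1+s\kappa\Pi)^{-1}s\Pi$, which exists because $\kappa\hat q\le\varepsilon<1$. We have
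\[
(1+s\kappa\Pi)(K^{-1}-W_s)K=1-s\Pi K_0 ,
\]
and the right hand side is invertible. Thus $K^{-1}-W_s$ never degenerates. It is positive definite at $s=0$, and therefore also at $s=1$. Since $W_1^{-1}-K=\Pi^{-1}-K_0$, evaluation of the following concave quadratic function at its stationary point turns (\ref{res}) into
\begin{equation}\label{var}
\theta^{2}M\ge\max_{v}\left[(\theta\mathbf e+v)^{T}W_1(\theta\mathbf e+v)-v^{T}K^{-1}v\right].
\end{equation}

We choose $v_i=(K*\mu)(x_i)$ with $\mu$ from (\ref{MF}). The energy of the signed measure $\mu-\sum_i(K^{-1}v)_i\delta_{x_i}$ with respect to the kernel $K$ is nonnegative. This gives $v^{T}K^{-1}v\le(\mu,K*\mu)\le D$. Further,
\[
\int_{|x|<2}\left(|x|^{-2}-K(x)\right)d^{4}x\le C\varepsilon\ln\frac1\varepsilon ,
\]
so that by (\ref{bounds}) the numbers $g_i=\theta+v_i$ equal $\psi(x_i)(1+O(\varepsilon\ell))$. In particular, $g_i\asymp g_{\bar\imath}$. The contribution of one wormhole to the first term of (\ref{var}) is
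\[
\frac{\hat q_i}{1-\kappa^{2}\hat q_i^{2}}\left[2g_ig_{\bar\imath}-\kappa\hat q_i(g_i^{2}+g_{\bar\imath}^{2})\right]\ge(1-C\varepsilon\ell)\,2\hat q_i\,\psi(x_i)\psi(x_{\bar\imath}).
\]
Thus, for every configuration,
\begin{equation}\label{Slow}
S_E\ge\sum_AV(\xi_A)-ND,\qquad V(\xi)=(1-C\varepsilon\ell)\,2N\hat q\,\psi(x^{+})\psi(x^{-}).
\end{equation}

Let $\hat z=\int_{q<1}e^{-V}d\xi$ and $\hat\omega=\hat z^{-1}e^{-V}1_{q<1}$. Small wormholes contribute at most $(1-C\varepsilon\ell)^{-\nu}z$ to $\hat z$. Large ones contribute at most $C\exp(-c(1+\theta)^{2}\ell^{2})$, which is less than $z/N$ because $z\asymp N^{-\nu}(1+\theta)^{-2\nu}$. On the other hand, $V\le t$ and $\int_{q\ge1}e^{-t}d\xi\le z/N$. It follows that
\begin{equation}\label{hat}
|\hat z/z-1|+\int|\hat\omega-\omega|\,d\xi\le C\varepsilon\ell ,
\end{equation}
and (\ref{Slow}) gives
\begin{equation}\label{up}
e^{-S_E}\le z^{N}e^{ND+CE_N}\prod_A\hat\omega(\xi_A).
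\end{equation}

\section{Partition function}

Integration of (\ref{up}) bounds $Z_N$ from above. For the opposite bound we need enough configurations for which the image series converges. We obtain them by sampling wormholes independently from $\omega$ and shrinking each throat by a factor that depends only on the positions of the mouths.

Let the $2N$ points $x_i$ have the density $p$ and the $N$ variables $t_A$ have the gamma density, all these and the rotations being independent. We denote the corresponding average by $\mathbb E$ and write $\psi_i=\psi(x_i)$. Define
\[
X_i=\sum_{j\ne i}\frac{\nu}{2N\psi_jd_{ij}^{2}},\qquad Y_i=\frac1N\Big(\sum_{j\ne i}d_{ij}^{-4}\Big)^{1/2},
\]
\[
\delta_i=|X_i-G\mu(x_i)|+\ell Y_i+\Big(\frac{\ell}{N}\Big)^{3/2}\sum_{j\ne i}d_{ij}^{-3}.
\]
For the wormhole $A$ with mouths $i,\bar\imath$ we put
\[
\lambda_A=1+C_2(\delta_i+\delta_{\bar\imath}),\qquad q_A=\frac{t_A}{2N\lambda_A\psi_i\psi_{\bar\imath}},
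\]
where $C_2$ is chosen below. At fixed positions this is a linear change of variables in (\ref{Z}), and we have exactly
\begin{equation}\label{change}
Z_N=z^{N}\,\mathbb E\exp\Big(\sum_At_A-S_E-\nu\sum_A\ln\lambda_A\Big).
\end{equation}

We first estimate the cost of shrinking. At fixed $x_i$ the terms in the sums over $j$ are independent, and the mean of $X_i$ is $(1-\frac1{2N})G\mu(x_i)$. We split the sums at $d_{ij}=N^{-1/4}$. Since $p$ is bounded,
\[
\mathbb E\sum_{d_{ij}<N^{-1/4}}\frac{1}{Nd_{ij}^{2}}\le\frac{C}{\sqrt N},\qquad
\mathbb E\sum_{d_{ij}\ge N^{-1/4}}\frac{1}{N^{2}d_{ij}^{4}}\le\frac{C\ell}{N}.
\]
The first bound controls the near parts of $X_i$ and $Y_i$. The second controls the variance of the far part of $X_i$ and the mean square of the far part of $Y_i$. Hence $\mathbb E|X_i-G\mu(x_i)|$ and $\mathbb EY_i$ are at most $C\sqrt{\ell/N}$. Also $\mathbb E\,d_{ij}^{-3}\le C$, and so $\mathbb E\delta_i\le C\ell^{3/2}/\sqrt N$. By Markov's inequality, with probability at least $3/4$,
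\begin{equation}\label{ev1}
\sum_A\ln\lambda_A\le CC_2\sqrt N\,\ell^{3/2}.
\end{equation}

We next verify (\ref{super}) for $u_j=t_j/(2N\psi_j)$. If $b_A\ge0$ and $\sum b_A^{2}\le1$, then
\[
\mathbb E\exp\Big(\tfrac12\sum_Ab_A(t_A-\nu)\Big)\le e^{\nu/4},
\]
because $-\ln(1-s)-s\le s^{2}$ for $0\le s\le1/2$. At fixed positions the difference $\sum_{j\ne i}u_jd_{ij}^{-2}-X_i$ is a combination of the $t_A-\nu$ whose coefficients are nonnegative and have Euclidean norm at most $CY_i$. Thus there is a constant $C_1$ such that, with probability $1-O(1/N)$,
\begin{equation}\label{ev2}
t_i\le C_1\ell,\qquad \sum_{j\ne i}\frac{u_j}{d_{ij}^{2}}\le X_i+C_1\ell Y_i\qquad\text{for all }i .
\end{equation}
Suppose that (\ref{ev2}) holds. For $i\ne j$ we have $\lambda_j\ge C_2\ell Y_j\ge C_2\ell/(Nd_{ij}^{2})$, which gives $q_j\le Cd_{ij}^{2}/C_2$. For large $C_2$ this means that $r_j\le d_{ij}/3$, and in particular the balls are disjoint. We also have $u_j\le C\ell/N$ and $r_j\le C\sqrt{\ell/N}$. Using $(d-r)^{-2}\le d^{-2}+Crd^{-3}$ for $r\le d/3$, we obtain
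\[
\theta+\sum_{j\ne i}\frac{u_j}{(d_{ij}-r_j)^{2}}\le\theta+G\mu(x_i)+C\delta_i=\psi_i+C\delta_i\le\lambda_i\psi_i .
\]
The constants $C$ here do not depend on $C_2$, so the last step holds once $C_2$ is fixed large enough. Since $q_i\lambda_i\psi_i=u_{\bar\imath}$, this is (\ref{super}).

Now (\ref{Sup}) gives
\[
\sum_At_A-S_E\ge\sum_At_A\Big(1-\frac{\theta}{2\psi(x_A^{+})}-\frac{\theta}{2\psi(x_A^{-})}\Big).
\]
The terms on the right are independent, lie between $0$ and $t_A$, and have the mean $\nu-\theta m=D$. By Chebyshev's inequality their sum exceeds $ND-C\sqrt N$ with probability at least $3/4$. This event, (\ref{ev1}) and (\ref{ev2}) occur together with probability at least $1/4$. From (\ref{change}) we find
\begin{equation}\label{low}
Z_N\ge z^{N}e^{ND-CE_N}.
\end{equation}

The bounds (\ref{up}) and (\ref{low}) have the same leading term. Thus, \emph{uniformly in $L>0$, the free energy of the gas with the complete action (\ref{act}) is given by}
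\begin{equation}\label{FE}
\ln Z_N=N\left[\ln\Gamma(\nu)-\nu\ln(2N)+f(\theta)\right]+O\big(\sqrt N\ln^{2}N\big).
\end{equation}

\section{Vacuum distribution of wormholes}

Dividing (\ref{up}) by (\ref{low}) we get the pointwise bound
\begin{equation}\label{dom}
P_N\le e^{CE_N}\prod_A\hat\omega(\xi_A).
\end{equation}
Hence the relative entropy $\int P_N\ln(P_N/\prod\hat\omega)$ is at most $CE_N$. We use two standard facts (see, e.g., \cite{Csi}). The entropy relative to a product measure is at least the sum of the relative entropies of disjoint groups of variables. The $L^{1}$ distance between two probability densities is at most the square root of twice their relative entropy.

There are at least $N/(2n)$ disjoint groups of $n$ wormholes, and they have the same distribution. So each has relative entropy at most $Cn\varepsilon\ell$. By (\ref{hat}), the replacement of $\hat\omega$ by $\omega$ changes the $L^{1}$ distance by at most $\min(2,Cn\varepsilon\ell)\le C\sqrt{n\varepsilon\ell}$. Thus, \emph{for all $L>0$ and $1\le n\le N$,}
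\begin{equation}\label{chaos}
\int\Big|\frac{(N-n)!}{N!}\,\rho_n(\xi_1,\dots,\xi_n)-\prod_{k=1}^{n}\omega(\xi_k)\Big|\,d^{n}\xi\le C\,\frac{\sqrt n\,\ln N}{N^{1/4}} .
\end{equation}
Individual configurations follow the same law. Indeed, (\ref{dom}), (\ref{hat}) and Hoeffding's inequality give, for $|\phi|\le1$ and $\alpha>0$,
\begin{equation}\label{conc}
\mathrm{Prob}\Big(\Big|\frac1N\sum_A\phi(\xi_A)-\int\phi\,\omega\,d\xi\Big|>\alpha+C\varepsilon\ell\Big)\le2e^{CE_N-N\alpha^{2}/2}.
\end{equation}

In the original variables, with $\bar h(R)=\psi(R/L)/\theta$, the limiting distribution is
\begin{equation}\label{phys}
\omega\propto\exp\left[-3\pi a^{2}\,\bar h(R^{+})\,\bar h(R^{-})\right].
\end{equation}
For $N\ll L^{2}$ we have $\bar h=1+O(N/L^{2})$. We then recover the ideal gas weight $e^{-3\pi a^{2}}$, and the term linear in $\bar h-1$ has the form of the first correction in \cite{KS24}. For any finite $\theta$, including $\theta=0$, the density $p$ is not constant, since $\Delta\psi\ne0$ in $\Omega$. Therefore the one-point function approaches that of the ideal gas if and only if $N/L^{2}\to0$. In the opposite case the coordinate radii decrease, and typically $a^{2}\sim L^{2}/N$.

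The inhomogeneity is always moderate. Let $\Omega$ be the unit ball. By uniqueness $\psi$ is radial. It is superharmonic and so decreases with the radius, while $\mu$ increases. The mean of $|y|^{-2}$ over the ball equals $2$, and an increasing weight can only lower it. Hence
\begin{equation}\label{ball}
\theta+m=\psi|_{|x|=1}\le\psi\le\psi(0)\le\theta+2m,\qquad \frac{\sup_\Omega p}{\inf_\Omega p}\le2^{\nu}.
\end{equation}
For the flat measure the limiting density of mouths varies by at most a factor $\sqrt2$, however strong the interaction is.

A smooth average density does not by itself exclude fractal clustering on intermediate scales, but (\ref{dom}) does. Let $b_0$ be the smallest power of $1/2$ with $b_0\ge N^{-1/4}$. The cube $[-1,1]^{4}$ consists of at most $16N$ dyadic cells of side $b_0$, so there are at most $2^{16N}$ unions $U$ of these cells. They include all unions of larger dyadic cells. Fix $0<\alpha<1$ and $v>0$. If $|U|\le v$ and $N$ is large, then a wormhole with distribution $\hat\omega$ has a center in $U$ with probability at most $Cv$. If $U$ contains $2\alpha N$ centers, they belong to at least $\alpha N$ wormholes. The vacuum probability that this happens for some $U$ with $|U|\le v$ is therefore at most
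\[
e^{CE_N}\,2^{16N}\,2^{N}(Cv)^{\alpha N}\le e^{-N},
\]
provided $v=v(\alpha)$ is small enough.

Thus, \emph{for large $N$ and any $L$, with probability at least $1-e^{-N}$, every set of $2\alpha N$ centers occupies at least $v(\alpha)b^{-4}$ cells of side $b$, for all dyadic $b$ between $N^{-1/4}$ and $1$.} Every finite fraction of the gas has box-counting dimension four, from the mean distance between the mouths up to the size of the system. This disproves the fractal conjecture of \cite{KS24} for the ensembles (\ref{meas}), (\ref{Z}).

\section{Action and metric of the foam}

In this section $N\to\infty$ and $L/\ln^{2}N\to\infty$. This includes the limit of infinite volume at a fixed coordinate density. Put
\[
\bar S=N\theta\,m(\theta)\asymp\min(N,L\sqrt N),
\]
so that $\bar S/E_N\to\infty$. The function $m$ is continuous and positive on $[0,\infty)$, and $\theta m\to\nu$ at infinity by (\ref{D}) and (\ref{bounds}). So $\ln m$ is a uniformly continuous function of $\ln\theta$. From (\ref{FE}) and (\ref{f}) we get
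\[
\ln\langle e^{-sS_E}\rangle=\ln\frac{Z_N(\theta\sqrt{1+s})}{Z_N(\theta)}=-\big(s+o(s)\big)\bar S+O(E_N),
\]
where $o(s)$ is uniform in $\theta$. Applying Markov's inequality with a small fixed $s$ of either sign, we see that $|S_E/\bar S-1|>\alpha$ has probability at most $2\exp(CE_N-c(\alpha)\bar S)$. Thus \emph{$S_E/\bar S\to1$ in probability. In particular,}
\begin{equation}\label{SL}
S_E\simeq\nu N\quad(N\ll L^{2}),\qquad S_E\simeq m(0)\sqrt{\frac{3\pi}{2}}\;L\sqrt N\quad(N\gg L^{2}).
\end{equation}
For a ball, (\ref{ball}) and $(\mu,\psi)=\nu$ give $\sqrt{\nu/2}\le m(0)\le\sqrt\nu$. When $N\propto L^{4}$, the action grows as $L^{3}$, like the boundary of the region.

To find the metric, consider the measure $\sigma_N=\theta\sum w\,\delta_y$ formed by all images, so that $\theta h=\theta+G\sigma_N$. Its support lies in $|y|\le2$, and its mass is $\theta M=mS_E/\bar S$. It is enough to consider sequences along which $\theta\to\theta_0\in[0,\infty]$. If $\theta_0=\infty$, then $M\to0$ in probability. Hence $h\to1$ in $L^{1}_{\rm loc}$ and the total volume of the balls $B_i$ tends to zero, while $\psi/\theta\to1$ uniformly.

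Let $\theta_0$ be finite, and let $\psi,\mu,m$ refer to $\theta_0$. We apply (\ref{conc}) to the functions $Nq\,1_{Nq\le k}\,\phi(x^{\pm},x^{\mp})$, with integer $k$ and with $\phi$ in a countable dense set of continuous functions. Passing to a subsequence, we may assume that all these averages and $\theta M$ converge almost surely. Wormholes with $Nq\le k$ are eventually small. Letting $k\to\infty$, we find for every continuous $\phi\ge0$
\begin{equation}\label{Wlim}
\liminf\sum_{i\ {\rm small}}q_i\,\phi(x_{\bar\imath},x_i)\ge\frac1\nu\iint\phi(x,x')\mu(x)\mu(x')\,d^{4}x\,d^{4}x' .
\end{equation}

Let $\sigma$ be any weak limit point of $\sigma_N$. Its mass is $m$. Let $\sigma'\le\sigma$ be a corresponding limit point of the part of $\sigma_N$ inside the small mouths. For the kernel $G_\eta=(|x|^{2}+\eta)^{-1}$ with fixed $\eta>0$, the identity (\ref{ident}) gives
\[
\theta Q_{\bar\imath}\ge q_i\left(\theta+G_\eta\sigma_N(x_i)-\theta Q_i/\eta\right).
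\]
We multiply this by a continuous nonnegative function of $x_{\bar\imath}$ and sum over the small mouths. The last term contributes $O(\varepsilon^{2}\theta M/\eta)\to0$. The radii of these mouths tend to zero, and $G_\eta\sigma_N\to G_\eta\sigma$ uniformly. Using (\ref{Wlim}) and then letting $\eta\to0$, we obtain
\[
\sigma\ge\sigma'\ge\gamma\mu,\qquad \gamma=\frac1\nu(\mu,\theta_0+G\sigma)=\frac1\nu\int\psi\,d\sigma .
\]
The last equality holds because $\sigma$ and $\mu$ have the same mass. Since $(\mu,\psi)=\nu$, the positive function $\psi$ has the same integral with respect to $\sigma$ and $\gamma\mu$. Therefore $\sigma=\sigma'=\gamma\mu$, and comparison of the masses gives $\gamma=1$.

So $\sigma_N\to\mu$ weakly. As $G_\eta\to|x|^{-2}$ in $L^{1}_{\rm loc}$, this implies $G\sigma_N\to G\mu$ in $L^{1}_{\rm loc}$. Thus, \emph{for any behavior of $\theta$, the exact conformal factor satisfies}
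\begin{equation}\label{metric}
\theta h/\psi\to1\qquad\text{\emph{in $L^{1}_{\rm loc}(\mathbb R^{4})$, in probability.}}
\end{equation}

The equality $\sigma=\sigma'$ and the first bound in (\ref{nine}) show that the sum of $q_A$ over the large wormholes tends to zero. For the small ones $\sum q_A^{2}\le N\varepsilon^{4}\to0$. The volume of the removed balls therefore tends to zero for finite $\theta_0$ as well. Fatou's lemma then bounds the proper volume of the region occupied by the gas. With probability tending to one,
\begin{equation}\label{vol}
\mathcal V=L^{4}\int_{\Omega\setminus\cup B_i}h^{4}d^{4}x\ge(1-o(1))\Big(\frac{2N}{3\pi}\Big)^{2}\int_\Omega\psi^{4}d^{4}x\ge c\,(N+L^{2})^{2}.
\end{equation}
In particular, the mean number of wormholes per unit proper volume obeys $N/\mathcal V\le C/L^{2}$.

\section{Sum over topologies}

Since (\ref{FE}) is uniform in $L$, we can sum over the number of wormholes. Let $\zeta>0$ be a fixed weight per wormhole and
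\[
Z_{tot}=\sum_{N=0}^{\infty}\frac{(\zeta L^{8+2\nu})^{N}}{(N!)^{k}}\,Z_N .
\]
Here $k=0$ is the counting of \cite{KS24}, and $k=1$ corresponds to indistinguishable wormholes. Define $N_*$ by
\[
N_*^{\nu+k}=\zeta\,\Gamma(\nu)(2e)^{-\nu}e^{f(0)}L^{8+2\nu}.
\]
By (\ref{FE}) and Stirling's formula, the logarithm of the $N$-th term is
\[
(\nu+k)N\Big(1-\ln\frac{N}{N_*}\Big)+N\big(f(\theta)-f(0)\big)+O(E_N).
\]
The finitely many terms to which (\ref{FE}) does not apply grow at most as a power of $L$. By (\ref{f}) the second summand is never positive, so the series converges for all $\zeta$ and $L$.

As $L\to\infty$ we have $N_*/L^{2}\to\infty$. Hence for $N$ of the order of $N_*$ we have $\theta\to0$, and the second summand is $o(N_*)$. The function $y(1-\ln y)$ has its unique maximum at $y=1$ and falls faster than linearly at infinity. So the terms with $|N/N_*-1|>\alpha$ make an exponentially small relative contribution for each $\alpha>0$. Thus, \emph{for $L\to\infty$,}
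\begin{equation}\label{GC}
\ln Z_{tot}=(\nu+k+o(1))N_*,\qquad N/N_*\to1\quad\text{\emph{in probability.}}
\end{equation}
Since $N_*$ is a power of $L$, the results of the previous section apply. For every $\zeta$ the vacuum is described by the solution of (\ref{MF}) with $\theta=0$. For comparison, the ideal gas with $k=0$ gives a geometric series which diverges at large $L$.

\section{Concluding remarks}

At large $N$ the whole interaction between virtual wormholes reduces to the factor $\bar h(R^{+})\bar h(R^{-})$ in (\ref{phys}). The gas avoids the growth of the action noticed in \cite{KS24} by reducing the coordinate radii of the throats, while the positions remain spread over the whole region.

The limiting metric $(L\psi/\theta)^{2}dx^{2}$ has a simple meaning. By (\ref{MF}) and (\ref{theta}) its scalar curvature is $8\pi\nu$ times the number of mouths per unit volume of this metric. At $\theta=0$ the function $\psi$ decays as $m/|x|^{2}$, and $\psi^{2}dx^{2}$ extends to a metric on the four-sphere. In this sense the sum over topologies is dominated by a large, nearly closed universe which carries a dilute gas of wormholes.

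We also note the limits of these results. They concern the conformally flat model with the measure (\ref{meas}) and a constant determinant of fluctuations. A cutoff $a\ge a_0$ on the coordinate radii defines a different ensemble, which by (\ref{nine}) holds at most $9L^{2}/a_0^{2}$ wormholes. The estimate (\ref{chaos}) gives the leading term of every $n$-point function and bounds the connected parts, but does not determine their asymptotic form. For the proper volume we have obtained only the lower bound (\ref{vol}).

\begin{thebibliography}{99}

\bibitem{H87} S. W. Hawking, Phys. Lett. B \textbf{195}, 337 (1987).

\bibitem{KS14} A. A. Kirillov, E. P. Savelova, Effective action for a free scalar field in the presence of spacetime foam, arXiv:1405.5074.

\bibitem{M26} C. R. Muniz, M. C. Ara\'ujo, E. Otoniel, J. A. Rebou\c{c}as, Scalar Casimir effect from bilocal correlations in a wormhole foam, arXiv:2610.23369.

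\bibitem{KS24} A. A. Kirillov, E. P. Savelova, On properties of the distribution of virtual wormholes in a vacuum, Eur. Phys. J. C \textbf{84} (2024), arXiv:2401.01815.

\bibitem{Mis} C. W. Misner, Ann. Phys. \textbf{24}, 102 (1963).

\bibitem{SY} R. Schoen, S.-T. Yau, Invent. Math. \textbf{92}, 47 (1988).

\bibitem{Nay} S. Nayatani, Math. Z. \textbf{225}, 115 (1997).

\bibitem{Kor} M. Korzy\'nski, Backreaction and continuum limit in a closed universe filled with black holes, arXiv:1312.0494.

\bibitem{AP} C. Ann\'e, O. Post, Manifolds with many small wormholes: norm resolvent and spectral convergence, arXiv:2501.14368.

\bibitem{CCF} D. Cafiero, M. Correggi, D. Fermi, Homogenization of point interactions, arXiv:2603.21400.

\bibitem{GKM} A. Gamba, I. Kolokolov, M. Martellini, Mean field approach to the giant wormhole problem, arXiv:hep-th/9212079.

\bibitem{MS} J. Messer, H. Spohn, J. Stat. Phys. \textbf{29}, 561 (1982).

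\bibitem{CHM} D. Chafa\"{\i}, A. Hardy, M. Ma\"{\i}da, Concentration for Coulomb gases and Coulomb transport inequalities, arXiv:1610.00980.

\bibitem{Ser} S. Serfaty, Lectures on Coulomb and Riesz gases, arXiv:2407.21194.

\bibitem{Ons} L. Onsager, J. Phys. Chem. \textbf{43}, 189 (1939).

\bibitem{Csi} I. Csisz\'ar, Ann. Probab. \textbf{12}, 768 (1984).

\end{thebibliography}

\end{document}
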